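\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\la}{\langle\lambda\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Nonlocality, tails and initial layers in the Pavlov hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-th flow of the Pavlov hierarchy contains $n-1$ nonlocal terms, each defined up to an integration constant. For the Pavlov equation $v_{xt}+v_{yy}+v_xv_{xy}-v_yv_{xx}=0$ (the case $n=2$) and small data, Grinevich and Santini found the constant selected by the Inverse Scattering Transform. We treat every $n\ge2$ and every nonzero smooth compactly supported datum $v_0$, of any size, and prove the following. 1.~For $t\ne0$ all the nonlocal terms vanish at both ends of the $x$-axis. The solution satisfies the first $n$ members of a sequence of constraints, beginning with $\int(v_y+v_x^2)\,dx=0$, while the next integral diverges. 2.~The solution instantly develops an algebraic tail whose leading term depends on the datum only through $E=\iint v_{0x}^2\,dx\,dy$. For the Pavlov equation, $v_y\sim-E/(4\pi t^{1/2}|x|^{3/2})$ as $x\to-\infty$, $t>0$. 3.~The constraints are created in an initial layer with an explicit profile. For $n\ge3$ the difference $v-v_0$ is exactly of order $|t|^{1/(n-1)}$, so no nonzero datum gives a solution that is differentiable in time at $t=0$.
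\end{abstract}

\section{Introduction}

Many dispersionless PDEs in three or more variables express the commutativity of two vector fields that depend on a spectral parameter. Manakov and Santini developed a formal Inverse Scattering Transform (IST) for their Cauchy problems (see the review \cite{MS5}). The basic example is the Pavlov equation \cite{Pavlov,Duna}
\begin{equation}\label{pavlov}
v_{xt}+v_{yy}+v_xv_{xy}-v_yv_{xx}=0,\qquad v=v(x,y,t)\in\RR .
\end{equation}
For this equation the method was justified by Grinevich, Santini and Wu \cite{GSW} for small data and all positive times, and by Wu \cite{Wu} for large data and short times.

Solved for $v_t$, equation \eqref{pavlov} reads $v_t=v_xv_y-\partial_x^{-1}\partial_y(v_y+v_x^2)$, and one has to say which primitive is meant. Grinevich and Santini \cite{GS1} answered this question for small compactly supported data (see also \cite{GS2}). They showed that the IST selects $\partial_x^{-1}=-\int_x^\infty$, and that for $t>0$ the solution obeys
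\begin{equation}\label{GSconstraint}
\partial_y\cM=0,\qquad \cM(y,t)=\int_\RR(v_y+v_x^2)\,dx,
\end{equation}
although no nonzero localized datum does. Their method approximates $v_t$ at large $|x|$ with an error $O(|x|^{-1/2})$. This fixes the integration constant, but it gives neither the value of $\cM$ nor the rate of decay of the solution. They also proposed to study the nonlocality of other integrable dispersionless equations. In this paper we find the exact leading behaviour at large $|x|$ and at small $|t|$, without a smallness assumption, for every flow of the hierarchy that contains \eqref{pavlov}.

We recall this hierarchy \cite{MAS,Pavlov,MS3}. Fix $n\ge2$ and consider the series
\begin{equation}\label{series}
\psi=p+\sum_{k\ge1}\psi_k\lambda^{-k},\qquad p=x-\lambda y-\lambda^nt,\qquad \psi_1=-v .
\end{equation}
The equation $L\psi=0$, where $L=\partial_y+(\lambda+v_x)\partial_x$, is equivalent to
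\begin{equation}\label{rec}
\psi_{k+1,x}=-\psi_{k,y}-v_x\psi_{k,x},\qquad k\ge1 .
\end{equation}
In particular $\psi_{2,x}=v_y+v_x^2$. Write $1/\psi_x=\sum_{k\ge0}a_k\lambda^{-k}$. The identity $\psi_y/\psi_x=-(\lambda+v_x)$ gives $a_0=1$, $a_1=v_x$ and $a_{k+1}=\sum_{j=0}^{k-1}a_j\psi_{k-j,y}$ for $k\ge1$. The $n$-th flow is generated by $M=\partial_t+(\sum_{j=0}^na_j\lambda^{n-j})\partial_x$. The coefficient of $\lambda^{-1}$ in $M\psi=0$ is the evolution equation
\begin{equation}\label{flow}
v_t=-a_{n+1}.
\end{equation}
For instance,
$$
v_t=v_xv_y-\psi_{2,y}\quad(n=2),\qquad v_t=-\psi_{3,y}-v_x\psi_{2,y}-v_y^2\quad(n=3),
$$
and the $x$-derivative of the first of these equations is \eqref{pavlov}. The nonlocal terms of the $n$-th flow are $\psi_2,\dots,\psi_n$, and \eqref{rec} determines each of them only up to a function of $y$ and $t$.

Throughout, $v_0\in C_0^\infty(\RR^2)$ is real, not identically zero, and supported in the interior of the square $\Box=[-D,D]^2$. We put
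$$
\cM_0(y)=\int_\RR(v_{0y}+v_{0x}^2)\,dx,\qquad E=\int_\RR\cM_0\,dy=\iint_{\RR^2}v_{0x}^2\,dx\,dy>0 .
$$
By the \emph{IST solution} we mean the function $v$, and for $t\neq0$ the potentials $\psi_k$, given by the procedure of Section~\ref{sec:summary}. Section~\ref{sec:inverse} shows that it exists for all real $t$, equals $v_0$ at $t=0$, and is a smooth solution of \eqref{rec}, \eqref{flow} for $t\ne0$. For $n=2$ and small data it is the solution studied in \cite{GSW,GS1}.

\begin{theorem}\label{thm1}
For $t\ne0$ the IST solution has the following properties.
\begin{enumerate}
\item For every $k\ge1$, as $x\to\pm\infty$,
\begin{equation}\label{tail}
\psi_k=\frac{c_kE}{\pi nx}\Big|\frac xt\Big|^{\frac{k-1}n}+O\big(|x|^{-1+\frac{k-2}n}\big),\qquad
c_k=\sum_{\substack{\theta^n=\sgn(xt)\\ \im\theta>0}}\im\theta^{k-1}.
\end{equation}
The formula holds locally uniformly in $y$ and $t\ne0$, and may be differentiated in $x$.
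\item For $k=1,\dots,n$,
\begin{equation}\label{constants}
\psi_{k+1}=\int_x^{\infty}(\psi_{k,y}+v_x\psi_{k,x})\,dx'=-\int_{-\infty}^x(\psi_{k,y}+v_x\psi_{k,x})\,dx',
\end{equation}
with absolutely convergent integrals. Hence the solution satisfies the constraints
\begin{equation}\label{constraints}
\int_\RR(\psi_{k,y}+v_x\psi_{k,x})\,dx=0,\qquad k=1,\dots,n .
\end{equation}
For $k=n+1$ this integral diverges.
\item As $x\to\pm\infty$, we have $v=O(|x|^{-1-1/n})$ and
\begin{equation}\label{vytail}
v_y=-\frac{(n-1)c_2E}{\pi n^2x^2}\Big|\frac xt\Big|^{1/n}+O(x^{-2}).
\end{equation}
Here $c_2>0$, except when $n=2$ and $xt>0$.
\item If $n=2$ and $t>0$, then $v$ and all the $\psi_k$ vanish for $x>D$. The equation $v_t=v_xv_y+\int_x^\infty(v_y+v_{x}^2)_y\,dx'$ holds for $t\ge0$, with the right derivative at $t=0$.
\end{enumerate}
\end{theorem}

Item 4 contains the evolutionary form found in \cite{GS1}, now for data of any size. For the Pavlov equation and $t>0$, item 2 replaces \eqref{GSconstraint} by
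$$
\int_\RR(v_y+v_x^2)\,dx=0,\qquad \int_\RR(v_t-2v_xv_y-v_x^3)\,dx=0,
$$
and item 3 becomes
$$
v_y(x,y,t)=-\frac{E}{4\pi\,t^{1/2}|x|^{3/2}}+O(x^{-2}),\qquad x\to-\infty .
$$
Integration in $y$ shows that the bound $v=O(|x|^{-3/2})$ cannot be improved for any nonzero datum. For every flow, the solution fails to be rapidly decreasing at every time $t\ne0$, and $E$ can be read off from the tail of $v_y$ on a single line $y=\mathrm{const}$.

The second theorem describes how the constraints are created. Let $Hf(y)=\frac1\pi\,\mathrm{p.v.}\!\int f(s)(y-s)^{-1}ds$ be the Hilbert transform. Put $h=H\cM_0$ and, for $\varsigma=\pm1$,
\begin{equation}\label{W}
W_\varsigma(\xi,y)=\frac1{2\pi}\int_\RR\big[h(y-\xi\kappa+\varsigma\kappa^{1-n})-h(y-\xi\kappa)\big]\,d\kappa .
\end{equation}
For $n=2$ we assume $\xi\ne0$.

\begin{theorem}\label{thm2}
Let $t=\varsigma\eps^{n-1}$ with $0<\eps\le1$, let $|y|\le K$, and write
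$$
v(x,y,t)=v_0(x,y)+\eps\,W_\varsigma(\eps x,y)+\mathcal E .
$$
The constant $C$ below depends only on $v_0$, $n$ and $K$.
\begin{enumerate}
\item If $n\ge3$, then $|\mathcal E|\le C\eps^{3/2}$ for all $x\in\RR$. With $\beta=1/(n-1)$,
\begin{equation}\label{limit}
\lim_{t\to\varsigma0}|t|^{-\beta}\big(v(x,y,t)-v_0(x,y)\big)=W_\varsigma(0,y)\qquad\text{for every }x .
\end{equation}
The function $W_\varsigma(0,\cdot)$ is the image of $\cM_0$ under the Fourier multiplier
\begin{equation}\label{symbol}
\frac{\Gamma(1-\beta)}{\pi}\,i\sgn(\eta)\,|\eta|^\beta\times
\begin{cases}\cos(\pi\beta/2),&n\text{ even},\\ \exp\big(-i\varsigma\pi\beta\sgn(\eta)/2\big),&n\text{ odd},\end{cases}
\end{equation}
and it is not identically zero.
\item If $n=2$, then $|\mathcal E|\le C\eps|x|^{-1/2}$ for $1\le|x|\le K/\eps$. Moreover $W_+(\xi,y)=0$ for $\xi>0$, and
\begin{equation}\label{W2}
W_+(\xi,y)=\frac2\pi\int_0^\pi\cM_0'\big(y+2\sqrt{|\xi|}\cos\theta\big)\sin^2\theta\,d\theta\qquad\text{for }\xi<0 .
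\end{equation}
\end{enumerate}
\end{theorem}

For $n=2$ the profile is a closed form of the leading order approximation of \cite{GS1}. For $n\ge3$ the behaviour is of a different kind. The derivative $v_t$ is infinite at $t=0$ along whole lines $y=\mathrm{const}$, so no choice of integration constants makes \eqref{flow} valid for the IST solution at the initial time. For example, for $n=3$ and $t\to0+$,
$$
v(x,y,t)=v_0(x,y)+\frac{\sqrt t}{\pi}\int_{-\infty}^y\frac{\cM_0'(s)}{\sqrt{y-s}}\,ds+o(\sqrt t).
$$

Related phenomena are known for the Kadomtsev--Petviashvili (KP) equation. The choice of $\partial_x^{-1}$ and the generation of constraints were studied in \cite{AV,BPP,FS,MST}, and initial time layers in \cite{AW}. Boiti, Pempinelli and Pogrebkov \cite{BPP} also found a tail of order $|x|^{-3/2}$ for KPI. Its coefficient is the mass of the datum, which can be made zero. In the Pavlov hierarchy the place of the mass is taken by the positive quantity $E$, and this is why Theorems \ref{thm1} and \ref{thm2} have no exceptional data.

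The solvability theorems of \cite{GSW,Wu} do not cover the situation considered here, so we prove what we need in Section~\ref{sec:inverse}. This auxiliary step follows the continuity method for nonlinear Riemann--Hilbert problems \cite{Sh,Fo}. The use of subharmonic functions to control holomorphic discs at the boundary goes back to Chirka \cite{Ch}, and the reduction to a linear problem of index zero appears for the Pavlov equation in \cite{Wu}.

\subsection{Summary of the IST for the Pavlov hierarchy}\label{sec:summary}

We use the notation of \cite{GS1}. The subscripts $R$ and $I$ denote real and imaginary parts. For $\im\lambda\le0$ we put $\la=|\lambda-i|$. The direct problem consists of three steps, and none of them requires small data.

\begin{enumerate}
\item For real $\lambda$, consider the characteristics $dx/dy=\lambda+v_{0x}$ of $L$. The Jost eigenfunction $\varphi_-(x,y,\lambda)$ is constant along them and equals $x-\lambda y$ for $y\le-D$. A characteristic with $x-\lambda y=\tau$ for $y\le-D$ has $x-\lambda y=\tau+\sigma(\tau,\lambda)$ for $y\ge D$. The function $\sigma$ is smooth and vanishes for $|\tau|\ge D(1+|\lambda|)$, and $\tau\mapsto\tau+\sigma$ is an increasing diffeomorphism.

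\item The spectral data $\chi_\pm(\tau,\lambda)$ are holomorphic in $\tau\in\CC^\pm$, vanish at infinity, and solve
\begin{equation}\label{shift}
\sigma(\tau,\lambda)+\chi_+(\tau+\sigma(\tau,\lambda),\lambda)-\chi_-(\tau,\lambda)=0,\qquad\tau\in\RR .
\end{equation}
We use the following classical facts (see \cite{Ga}, and \cite[\S3]{HT} for smooth conformal welding in families). Let $s$ be an increasing diffeomorphism of $\RR$ equal to the identity outside an interval $J$, and let $g\in C_0^\infty(J)$. Then the problem $f_+\circ s-f_-=g$, $f_\pm(\infty)=0$, has a unique solution. It reduces to a uniquely solvable Fredholm equation with smooth kernel, so $f_\pm$ are smooth up to $\RR$, jointly with any parameters on which $s$ and $g$ depend smoothly. In the case \eqref{shift}, the maps
$$
F_\pm(\tau,\lambda)=\tau+\chi_\pm(\tau,\lambda)
$$
are the welding maps. They are diffeomorphisms of the closed half-planes onto the two closed sides of the smooth curve $\Gamma_\lambda=F_\pm(\RR,\lambda)$.

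\item For $\im\lambda<0$ the equation $\Phi_y+(\lambda+v_{0x})\Phi_x=0$ has a unique solution with $\Phi-(x-\lambda y)\to0$ as $x^2+y^2\to\infty$. It is holomorphic in $\lambda$, its boundary value on the real axis is $F_-(\varphi_-,\lambda)$, and
\begin{equation}\label{direct}
\Phi=x-\lambda y+\frac1\pi\int_\RR\frac{\chi_{-I}(\varphi_-(x,y,s),s)}{\lambda-s}\,ds,\qquad
v_0=-\frac1\pi\int_\RR\chi_{-I}(\varphi_-(x,y,s),s)\,ds .
\end{equation}
These statements are proved in \cite[Theorems 3.1, 3.2 and the formulas following them]{GSW}. See also \cite[\S\S3--4]{Wu}, where they are established for large data.
\end{enumerate}

The inverse problem for the $n$-th flow is the equation
\begin{equation}\label{inverse}
\psi+\chi_{-R}(\psi,\lambda)-H_\lambda\,\chi_{-I}(\psi,\lambda)=p(\lambda)
\end{equation}
for a real function $\psi=p+\rho$ with $\rho\in L^2(d\lambda)$. Let $\cH$ be the Hardy space $H^2(\CC^-)$, which consists of the $f\in L^2$ with $\re f=H\im f$. Then \eqref{inverse} says that
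$$
\omega:=\rho+\chi_-(p+\rho,\lambda)\in\cH .
$$
We put $\Psi=p+\omega$. The IST solution is
\begin{equation}\label{recon}
v(x,y,t)=-\frac1\pi\int_\RR\chi_{-I}(\psi(x,y,t,\lambda),\lambda)\,d\lambda ,
\end{equation}
and the potentials $\psi_k$ are the coefficients of the expansion of $\psi$ at $\lambda=\infty$. By \eqref{direct}, at $t=0$ the function $\psi=\varphi_-$ solves \eqref{inverse} and gives $\Psi=\Phi$, $v=v_0$.

The argument has four parts.
\begin{enumerate}
\item In Section~\ref{sec:data} we express the spectral data at large $\lambda$ through $\cM_0$.
\item In Section~\ref{sec:inverse} we solve \eqref{inverse} and continue the spectral data to complex $\lambda$.
\item In Section~\ref{sec:far} we show that, for large $|x|$, the inverse problem localizes at the non-real roots of $t\lambda^n=x$. A residue calculation then gives Theorem~\ref{thm1}.
\item In Section~\ref{sec:layer} we compare the solutions at times $t$ and $0$ and prove Theorem~\ref{thm2}.
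\end{enumerate}

\section{The direct problem for large $\lambda$}\label{sec:data}

The rescaling used in this section comes from \cite{GSW,GS1}.

\subsection{The leading order of the scattering data}

Let $\mu=1/\lambda$ and $|\mu|\le\mu_0=(2\max|v_{0x}|)^{-1}$. The characteristics are then graphs over the $x$-axis, with $dy/dx=\mu/(1+\mu v_{0x})$. Along each of them
$$
\frac d{dx}\big(y-\mu x+\mu^2v_0\big)=\mu^3\,\frac{v_{0y}+v_{0x}^2}{1+\mu v_{0x}} .
$$
Therefore a characteristic with $y-\mu x=\zeta$ for $x\le-D$ has $y-\mu x=\zeta+\mu^3S(\zeta,\mu)$ for $x\ge D$. The function $S$ is smooth, including at $\mu=0$, it has compact support in $\zeta$, and
$$
S(\zeta,0)=\cM_0(\zeta).
$$
For $\lambda>0$ we have $\sigma=-\mu^2S(\zeta,\mu)$ at $\tau=-\lambda\zeta$. For $\lambda<0$ the two ends of the characteristic are interchanged, and $\sigma=\mu^2S(\zeta,\mu)$ at $\tau=-\lambda(\zeta+\mu^3S)$.

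\subsection{The leading order of the spectral data}

Define
$$
\chi_L(\tau,\lambda)=-\frac1{2\lambda^2}\,h\Big(-\frac\tau\lambda\Big).
$$

\begin{lemma}\label{lem:data}
Let $\lambda$ be real. For $\tau\in\overline{\CC^\pm}$, $j\ge0$ and $l=0,1$,
\begin{equation}\label{est}
|\partial_\lambda^l\partial_\tau^j\chi_\pm|\le C_j\,\la^{-1-l}(\la+|\tau|)^{-1-j}.
\end{equation}
For real $\tau$, $|\lambda|\ge1$ and $j=0,1$,
\begin{equation}\label{estL}
|\partial_\tau^j(\chi_{-I}-\chi_L)|\le C|\lambda|^{-2}(|\lambda|+|\tau|)^{-1-j}.
\end{equation}
In the region $|\tau|>D(1+|\lambda|)$ the functions $\chi_\pm$ form a single holomorphic function $\chi=\chi_1(\lambda)\tau^{-1}+\dots$, and
\begin{equation}\label{chi1}
\chi_1(\lambda)=\frac{iE}{2\pi\lambda}+O(\lambda^{-2}),\qquad\lambda\to\pm\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift}, $\chi_+=\chi_-$ on the real axis outside the support of $\sigma$. So the two functions glue to one that is holomorphic and vanishing at infinity. Since $\chi_\pm$ are smooth, this gives \eqref{est} for bounded $\lambda$. It also gives \eqref{estL} for bounded $|\lambda|\ge1$, because $h^{(j)}(\zeta)=O((1+|\zeta|)^{-1-j})$.

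For $|\mu|\le\mu_0$, let $B_\pm(\zeta,\mu)$ be holomorphic in $\zeta\in\CC^\pm$, vanish at infinity, and solve
$$
B_-(\zeta+\mu^3S(\zeta,\mu),\mu)-B_+(\zeta,\mu)=S(\zeta,\mu).
$$
These functions are smooth in $(\zeta,\mu)$ and glue near $\zeta=\infty$. Hence $|\partial_\mu^l\partial_\zeta^jB_\pm|\le C(1+|\zeta|)^{-1-j}$. Substitution in \eqref{shift} shows that
$$
\mu^2B_\pm(-\mu\tau,\mu)=\begin{cases}\chi_\mp(\tau,\lambda),&\lambda>0,\\ \chi_\pm(\tau,\lambda),&\lambda<0,\end{cases}
$$
and \eqref{est} follows. At $\mu=0$ there is no shift, and
$$
B_\pm(\zeta,0)=\frac1{2\pi i}\int_\RR\frac{\cM_0(s)}{\zeta-s}\,ds=\frac{E}{2\pi i\zeta}+O(\zeta^{-2}).
$$
On the real axis $\im B_\pm(\zeta,0)=-h(\zeta)/2$. The mean value theorem in $\mu$ now gives \eqref{estL} and \eqref{chi1}.
\end{proof}

The derivatives $\partial_\tau F_\pm$ have no zeros and, by \eqref{est}, tend to $1$ as $|\tau|+|\lambda|\to\infty$. Therefore
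\begin{equation}\label{bilip}
C^{-1}\le|\partial_\tau F_\pm|\le C .
\end{equation}
For real $\tau,\tau',\lambda$ we shall also need the difference quotient
$$
Q(\tau,\tau',\lambda)=\int_0^1\partial_\tau F_-(\tau'+s(\tau-\tau'),\lambda)\,ds .
$$
It has no zeros, because $F_-(\cdot,\lambda)$ is an embedding. It tends to $1$ at infinity in $\RR^3$, by \eqref{est}. Hence $|Q|\ge c>0$, and $Q$ has a continuous logarithm that vanishes at infinity.

\section{The inverse problem for data of arbitrary size}\label{sec:inverse}

In this section $|y|,|t|\le K$ and $x$ is arbitrary. Constants may depend on $v_0$, $n$ and $K$, but not on $x$, unless we say otherwise.

\subsection{The linearized problem}

For $0<\alpha<1$ let $\cB^\alpha$ be the Banach algebra of bounded $\alpha$-H\"older functions on $\RR$ that belong to $L^2$, with norm $\|\cdot\|_\alpha$. The operator $H$ is bounded on $\cB^\alpha$, by the theorems of Riesz and Privalov. An element of $\cB^\alpha\cap\cH$ extends to a continuous function on $\overline{\CC^-}$ that vanishes at infinity. We fix $\gamma=1/n$ and $\alpha=\gamma/2$.

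\begin{lemma}\label{lem:lin}
Let $q\in\cB^\alpha$. For each $g\in L^2$ there is exactly one real $u\in L^2$ such that $e^qu+g\in\cH$. It satisfies $\|u\|_{L^2}\le C\|g\|_{L^2}$ and $\|u\|_\alpha\le C\|g\|_\alpha$, where $C$ depends only on a bound for $\|q\|_\alpha$.
\end{lemma}

\begin{proof}
The function $\tilde q=H\im q+i\im q$ lies in $\cB^\alpha\cap\cH$. So multiplication by $e^{\pm\tilde q}$ preserves $\cH$, and $e^{q-\tilde q}$ is positive on $\RR$. The condition on $u$ is thus equivalent to
$$
e^{q-\tilde q}u=H\im(ge^{-\tilde q})-\re(ge^{-\tilde q}),
$$
and this formula gives both estimates.
\end{proof}

For real $\rho$ put $f_{ij}(\rho,\lambda)=\lambda^j(\partial_\tau^{i+j}\chi_-)(p(\lambda)+\rho,\lambda)$. By \eqref{est}, $|f_{ij}|\le C\la^{-2}$ and $|\partial_\lambda f_{ij}|\le C\la^{n-4}$. Interpolating, we get, uniformly in $\rho$,
\begin{equation}\label{holder}
|f_{ij}(\rho,\lambda)|\le C\la^{-2},\qquad|f_{ij}(\rho,\lambda)-f_{ij}(\rho,\lambda')|\le C|\lambda-\lambda'|^\gamma .
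\end{equation}
Note also that $\partial_\rho f_{ij}=f_{i+1,j}$. It follows that, if $\rho,\rho'$ are real functions in a bounded subset of $\cB^\alpha$, then
\begin{equation}\label{logQ}
\big\|\log Q(p+\rho,p+\rho',\lambda)\big\|_\alpha\le C .
\end{equation}
Indeed, $Q-1=\int_0^1f_{10}(\rho'+s(\rho-\rho'),\lambda)\,ds$ is bounded in $\cB^\alpha$, and $|Q|\ge c$.

\subsection{An a priori estimate}

\begin{lemma}\label{lem:apriori}
Every real $L^2$ solution $\rho$ of \eqref{inverse} satisfies $\|\rho\|_\gamma+\|\omega\|_\gamma\le C$.
\end{lemma}

\begin{proof}
On the real axis $|\im\omega|\le C\la^{-2}$. Hence $\|\omega\|_{L^2}+\|\rho\|_{L^2}\le C$, and $|\im\omega|\le C$ in $\CC^-$. Fix $\lambda_0\in\RR$ and define
$$
U(z)=\big|\im F_\pm^{-1}(p(\lambda_0)+z,\lambda_0)\big|,\qquad z\in\CC,
$$
where the sign is chosen according to the side of $\Gamma_{\lambda_0}$ on which $p(\lambda_0)+z$ lies. This function is continuous and nonnegative. It vanishes on the curve $\Gamma_{\lambda_0}-p(\lambda_0)$ and is harmonic elsewhere, so it is subharmonic. By \eqref{bilip} and \eqref{est} it has three further properties, uniformly in $\lambda_0$:
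\begin{itemize}
\item it is Lipschitz;
\item $U(z)\le C(1+|\im z|)$;
\item every disc of radius $R$ contains a point where $U\ge cR$.
\end{itemize}
For the last one, move the preimage of the centre vertically away from the real axis.

The function $U\circ\omega$ is therefore bounded and subharmonic in $\CC^-$. For almost every real $s$ we have $\omega(s)=\rho(s)+f_{00}(\rho(s),s)$, while $U$ vanishes at $\rho(s)+f_{00}(\rho(s),\lambda_0)$. So $U(\omega(s))\le C|s-\lambda_0|^\gamma$ by \eqref{holder}. Majorizing by the Poisson integral, we obtain
$$
U(\omega(\lambda))\le Cb^\gamma\qquad\text{for }|\lambda-(\lambda_0-ib)|\le b/2,\quad b>0 .
$$
By Bloch's theorem, the image of this disc under $\omega$ contains a disc of radius $cb\,|\omega'(\lambda_0-ib)|$. The third property of $U$ then gives $|\omega'(\lambda_0-ib)|\le Cb^{\gamma-1}$. By the Hardy--Littlewood theorem, the $\gamma$-H\"older seminorm of $\omega$ is bounded. Together with the $L^2$ bound, this gives $\|\omega\|_\gamma\le C$. Finally,
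$$
\omega(\lambda)-\omega(\lambda')=Q\cdot(\rho(\lambda)-\rho(\lambda'))+f_{00}(\rho(\lambda'),\lambda)-f_{00}(\rho(\lambda'),\lambda'),
$$
where $Q=Q(p(\lambda)+\rho(\lambda),p(\lambda)+\rho(\lambda'),\lambda)$. Since $|Q|\ge c$, the bound passes to $\rho$.
\end{proof}

\subsection{Solvability and dependence on the parameters}

When $x$ and $y$ are fixed, we indicate the time by a superscript, as in $p^t$ and $\rho^t$.

\begin{proposition}\label{prop:solve}
For every $(x,y,t)\in\RR^3$, equation \eqref{inverse} has exactly one real solution $\rho\in L^2$. The maps $\rho$, $\omega$ (with values in $\cB^\alpha$) and the function $v$ are continuous on $\RR^3$ together with all their $x,y$-derivatives. They are smooth for $t\ne0$. Moreover,
\begin{equation}\label{stab}
\|\rho^t-\rho^0\|_{L^2}\le C\|g\|_{L^2},\qquad g=\chi_-(p^t+\rho^0,\lambda)-\chi_-(p^0+\rho^0,\lambda).
\end{equation}
\end{proposition}

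\begin{proof}
If $\rho,\rho'$ are two solutions, then $Q(p+\rho,p+\rho',\lambda)(\rho-\rho')\in\cH$. Lemma~\ref{lem:apriori}, the bound \eqref{logQ} and Lemma~\ref{lem:lin} give $\rho=\rho'$. In the same way, \eqref{stab} follows from
$$
\omega^t-\omega^0=Q(p^t+\rho^t,p^t+\rho^0,\lambda)(\rho^t-\rho^0)+g\in\cH .
$$

To prove existence, write \eqref{inverse} as
$$
\mathcal N(\rho):=\rho+\re f_{00}(\rho,\cdot)-H\im f_{00}(\rho,\cdot)=0
$$
in the real subspace of $\cB^\alpha$. By \eqref{holder} and Taylor's formula, $\mathcal N$ is smooth in $(x,y,\rho)$, and its derivatives are expressed through the $f_{ij}$. They are continuous in $t$. Indeed, the $f_{ij}$ are continuous in $t$ uniformly in $(\rho,\lambda)$ and have the majorant $C\la^{-2}$, and interpolation with \eqref{holder} gives continuity in the $\alpha$-H\"older norm, since $\alpha<\gamma$. The equation $\mathcal N'(\rho)u=g$ means that $Q(p+\rho,p+\rho,\lambda)u-g\in\cH$. So $\mathcal N'(\rho)$ is invertible by Lemma~\ref{lem:lin}.

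Fix $(x,y)$ and consider the set of $t$ for which a solution exists. It contains $0$, and it is open by the implicit function theorem. It is also closed. If $t_m\to t$, then by Lemma~\ref{lem:apriori} a subsequence of $\rho^{t_m}$ converges locally uniformly. The corresponding functions $f_{00}(\rho^{t_m},\cdot)$ converge in $L^2$ by dominated convergence, so the limit solves \eqref{inverse}. Hence this set is $\RR$.

The implicit function theorem also gives the regularity in $x,y$. If $(x,y,t)$ stays in a compact set where $t\ne0$, and $\rho$ is bounded, then $\la+|p+\rho|\ge c\la^n$. By \eqref{est}, all $t$-derivatives of the $f_{ij}$ then satisfy \eqref{holder}, with constants depending on that set. So the solution is smooth for $t\neq0$. The statements about $v$ follow by differentiating \eqref{recon} under the integral sign.
\end{proof}

In particular, $\Phi$ is jointly continuous on $\RR^2\times\overline{\CC^-}$ and smooth for $\im\lambda<0$, and $\Phi-(x-\lambda y)$ is bounded on $\Box\times\overline{\CC^-}$.

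\subsection{The spectral data for complex $\lambda$}

For $\im\lambda<0$ the map $(X,Y)\mapsto\tau=X-\lambda Y$ identifies $\RR^2$ with $\CC$. Let $\Pi_\lambda$ be the image of $\Box$. It lies in the disc $|\tau|\le D(1+|\lambda|)$. For $\tau\notin\Pi_\lambda$ define $\chi$ by
\begin{equation}\label{ext}
\Phi(X,Y,\lambda)=\tau+\chi(\tau,\lambda).
\end{equation}

\begin{lemma}\label{lem:complex}
The function $\chi$ is holomorphic in $(\tau,\lambda)$. In the region $|\tau|\ge3D\la$ it is continuous up to real $\lambda$, where it equals the function $\chi$ of Lemma~\ref{lem:data}. In this region
\begin{equation}\label{complexest}
\chi(\tau,\lambda)=\frac{iE}{2\pi(\lambda-i)\tau}+O\Big(\frac1{\la^2|\tau|}+\frac1{|\tau|^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Outside $\Box$ the function $\Phi$ is annihilated by $\partial_Y+\lambda\partial_X$ and by $\partial_{\bar\lambda}$. These two fields span the Cauchy--Riemann equations in the coordinates $(\tau,\lambda)$, so $\chi$ is holomorphic. It vanishes at $\tau=\infty$ and is bounded on $\partial\Pi_\lambda$ uniformly in $\lambda$. By the maximum principle it is bounded.

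Let $\lambda\to\lambda_0\in\RR$, and let $X$ be real with $|X|>D(1+|\lambda_0|)$. The characteristic through $(X,0)$ misses $\Box$, so $\varphi_-(X,0,\lambda_0)=X$. Hence $\chi(X,\lambda)=\Phi(X,0,\lambda)-X\to\chi_-(X,\lambda_0)$. By Vitali's theorem, the convergence is locally uniform for complex $\tau$ with $|\tau|>D(1+|\lambda_0|)$.

For $|\zeta|\ge3D$ put $G(\zeta,\lambda)=(\lambda-i)^2\chi((\lambda-i)\zeta,\lambda)$. This function is holomorphic in $\lambda\in\CC^-$ and grows at most polynomially. On the real axis it is uniformly bounded, by \eqref{est}. By the Phragm\'en--Lindel\"of principle it is uniformly bounded in $\overline{\CC^-}$. Therefore $G=G_1(\lambda)\zeta^{-1}+O(\zeta^{-2})$ uniformly in $\lambda$, with $G_1$ bounded and holomorphic. On the real axis $G_1=(\lambda-i)\chi_1$, so $(\lambda-i)(G_1-iE/2\pi)$ is bounded there by \eqref{chi1}. A second application of the same principle shows that it is bounded in $\CC^-$. This is \eqref{complexest}.
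\end{proof}

By Cauchy's inequality it follows that
\begin{equation}\label{complexder}
|\chi|\le\frac C{\la|\tau|},\qquad|\partial_\tau\chi|\le\frac C{\la|\tau|^2}\qquad\text{for }|\tau|\ge6D\la .
\end{equation}

\subsection{The Lax equations}

\begin{proposition}\label{prop:lax}
For $t\ne0$ and large real $\lambda$, the function $\psi$ is the sum of a convergent series \eqref{series}. Its coefficients are smooth in $(x,y,t)$ and satisfy \eqref{rec} and \eqref{flow}.
\end{proposition}

\begin{proof}
Let $(x,y,t)$ vary in a compact set where $t\ne0$. For large $\lambda\in\overline{\CC^-}$ we have $|\Psi|\ge c|\lambda|^n$. By \eqref{complexder} and the contraction principle, the equation $w+\chi(w,\lambda)=\Psi(\lambda)$ has a unique solution with $|w-\Psi|\le1$. This solution is holomorphic in $\lambda$, continuous up to the real axis, and smooth in $(x,y,t)$. On the real axis it equals $\psi$, which is real. By the reflection principle, $w-p$ is holomorphic near $\lambda=\infty$ and vanishes there. Its Laurent coefficients are given by Cauchy's formula, so they are smooth. Since
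$$
w-p=\omega+O(|\lambda|^{-n-1}),\qquad\omega(\lambda)=\frac1\pi\int_\RR\frac{\im\omega(s)}{\lambda-s}\,ds,
$$
letting $\lambda\to-i\infty$ gives $\psi_1=-v$.

Let $\partial$ be one of $\partial_x,\partial_y,\partial_t$. On the real axis $\Psi=F_-(\psi,\lambda)$, so $\partial\Psi=e^q\partial\psi$ with $q=\log Q(\psi,\psi,\lambda)$. Take $\tilde q$ as in Lemma~\ref{lem:lin}. The function $e^{-\tilde q}\partial\Psi$ is holomorphic in $\CC^-$, has polynomial growth, and is continuous and real on $\RR$. Hence it is a polynomial in $\lambda$. For $\partial=\partial_x$ it tends to $1$ at infinity, so it equals $1$. Therefore $\psi_y/\psi_x$ and $\psi_t/\psi_x$ are polynomials. The series \eqref{series} identifies them as $-(\lambda+v_x)$ and $-\sum_{j=0}^na_j\lambda^{n-j}$. Thus $L\psi=M\psi=0$.
\end{proof}

\section{The potentials for large $x$}\label{sec:far}

\subsection{Localization of the inverse problem}

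The next lemma replaces the problem on the real axis by a problem on finitely many discs.

\begin{lemma}\label{lem:glue}
Let $t\ne0$. Let $\Omega$ be the complement of a finite, possibly empty, union of disjoint closed discs that is symmetric about $\RR$ and does not meet $\RR$. Let $r$ be holomorphic in $\Omega$, with $r(\infty)=0$ and $r(\bar\lambda)=\overline{r(\lambda)}$. Put $w=p+r$ and assume that
\begin{enumerate}
\item[(i)] $w(\lambda)\notin\Pi_\lambda$ for all $\lambda\in\Omega\cap\CC^-$;
\item[(ii)] $r+\chi(w,\lambda)$ extends holomorphically into the discs that lie in $\CC^-$.
\end{enumerate}
Then $r=\sum_{k\ge1}\psi_k\lambda^{-k}$ near infinity.
\end{lemma}

\begin{proof}
Write $w=X-\lambda Y$ with real $X(\lambda)$, $Y(\lambda)$. Near the real axis
\begin{equation}\label{Y}
Y=-\frac{\im w}{\im\lambda}=-\int_0^1\re w'(\re\lambda+is\im\lambda)\,ds ,
\end{equation}
so $X$ and $Y$ are continuous up to $\RR$. Put $\tilde\Psi(\lambda)=\Phi(X(\lambda),Y(\lambda),\lambda)$. By (i) and \eqref{ext}, $\tilde\Psi=w+\chi(w,\lambda)$ in $\Omega\cap\CC^-$. By (ii), $\tilde\Psi$ extends holomorphically to $\CC^-$. It is continuous up to $\RR$, and $\tilde\Psi-p=O(1/|\lambda|)$ by \eqref{complexder}. Hence $\tilde\Psi-p\in\cH$.

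On the real axis $\tilde\Psi=F_-(\tilde\psi,\lambda)$, where $\tilde\psi=\varphi_-(X,Y,\lambda)$ is real. Also $\tilde\psi-p=\tilde\Psi-p-\chi_-(\tilde\psi,\lambda)\in L^2$. So $\tilde\psi$ solves \eqref{inverse}, and $\tilde\psi=\psi$ by uniqueness. For large real $\lambda$ we have $|w|>D(1+|\lambda|)$. The characteristic through $(X,Y)$ then misses $\Box$, and $\psi=w$.
\end{proof}

We can now prove item 4 of Theorem~\ref{thm1}. For $n=2$,
$$
p=X-\lambda Y\quad\text{with}\quad X=x+t|\lambda|^2,\quad Y=y+2t\re\lambda .
$$
If $t>0$ and $x>D$, then $X>D$. Lemma~\ref{lem:glue} applies with no discs and $r=0$, so all the $\psi_k$ vanish. Consequently $\psi_2=-\int_x^\infty(v_y+v_x^2)\,dx'$, where the integrand vanishes for $x'>D$. Then \eqref{flow} is the required equation for $t>0$. Its right-hand side is continuous up to $t=0$ by Proposition~\ref{prop:solve}, so the equation also holds at $t=0+$.

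\subsection{Solution of the localized problem}

Let $|y|\le K$ and $1/K\le|t|\le K$. Let $x_0$ be real with $|x_0|$ large, and put $\Lambda=|x_0/t|^{1/n}$ and $d=\frac14\sin(\pi/n)$. Let $\theta_j$ be the non-real roots of $\theta^n=\sgn(x_0t)$. Define
$$
\Delta_j=\{|\lambda-\Lambda\theta_j|\le d\Lambda\},\qquad A_j=\{d\Lambda<|\lambda-\Lambda\theta_j|\le3d\Lambda\},\qquad\Omega=\CC\setminus\textstyle\bigcup_j\Delta_j .
$$
The sets $\Delta_j\cup A_j$ are disjoint, and their distance from $\RR$ is at least $d\Lambda$.

We let $x$ vary in the \emph{complex} disc $|x-x_0|\le\delta|x_0|$. Here $\delta=\delta(n)$ is so small that the roots of $t\lambda^n=x$ stay within $d\Lambda/2$ of the roots of $t\lambda^n=x_0$. Denote by $\lambda_j$ the root in $\Delta_j$. For $\im\lambda>0$ put $\chi(\tau,\lambda)=\overline{\chi(\bar\tau,\bar\lambda)}$.

Consider the unit ball of the space of bounded holomorphic functions $r$ on $\Omega$ with $r(\infty)=0$, and the map
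$$
(\mathcal Tr)(\lambda)=\sum_j\frac1{2\pi i}\oint_{C_j}\frac{\chi(p(s)+r(s),s)}{s-\lambda}\,ds .
$$
Here $C_j\subset A_j$ is any positively oriented circle with centre $\Lambda\theta_j$ that leaves $\lambda$ outside. On $A_j$ we have $|s|\asymp\Lambda$ and $|p+r|\asymp|x_0|\asymp\Lambda^n$, so \eqref{complexder} applies.

In $A_j$, the $j$-th term of $\mathcal Tr$ equals the same integral over the outer circle of $A_j$, minus $\chi(p+r,\lambda)$. This has two consequences. First, $\mathcal Tr+\chi(p+r,\lambda)$ extends holomorphically into every $\Delta_j$. Second, using the outer circle when $\lambda$ is close to $\Delta_j$, we see that the Cauchy integrals are bounded by a constant times the supremum of their densities on the annuli. Hence
$$
\|\mathcal Tr\|_\infty\le\frac C{\Lambda|x_0|},\qquad\|\mathcal Tr-\mathcal T\tilde r\|_\infty\le\frac C{\Lambda x_0^2}\|r-\tilde r\|_\infty .
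$$
For large $|x_0|$ there is a unique fixed point $r$. It is holomorphic in $x$, being the uniform limit of the iterates. For real $x$ it satisfies $r(\bar\lambda)=\overline{r(\lambda)}$, by uniqueness. Condition (ii) of Lemma~\ref{lem:glue} holds by the first consequence above.

It remains to check condition (i) for real $x$. Suppose that $\lambda\in\Omega\cap\CC^-$ and $w(\lambda)\in\Pi_\lambda$. Then $|x-t\lambda^n|\le C(1+|\lambda|)$. This forces $|\lambda|\le C\Lambda$, and then $\lambda$ is within $O(\Lambda^{2-n})=O(1)$ of a root $\lambda_*$ of $t\lambda^n=x$. Since $\lambda\in\Omega$, this root is real. On the vertical segment from $\lambda$ to $\RR$ we have $w'=-nt\lambda_*^{n-1}+O(\Lambda^{n-2})$. By \eqref{Y}, $|Y|\ge c\Lambda^{n-1}>D$, which contradicts $w(\lambda)\in\Pi_\lambda$.

Lemma~\ref{lem:glue} therefore applies. Expanding $r=\mathcal Tr$ at infinity, we obtain the exact formula
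\begin{equation}\label{exact}
\psi_k=-\sum_j\frac1{2\pi i}\oint_{C_j}s^{k-1}\chi(p(s)+r(s),s)\,ds .
\end{equation}
Its right-hand side is holomorphic in the disc $|x-x_0|<\delta|x_0|$.

\subsection{The leading order of the potentials and the constraints}

By \eqref{complexest} and the bound $|x_0|\ge c\Lambda^2$, on a circle $C_j\subset\CC^\mp$ we have
$$
\chi(p(s)+r(s),s)=\pm\frac{iE}{2\pi s(x-ts^n)}+O\big(\Lambda^{-2}|x_0|^{-1}\big).
$$
Substituting in \eqref{exact} and taking the residues at the points $\lambda_j$, we get
$$
\psi_k=\frac{iE}{2\pi nx}\Big(\sum_{\im\lambda_j<0}\lambda_j^{k-1}-\sum_{\im\lambda_j>0}\lambda_j^{k-1}\Big)+O\big(\Lambda^{k-2}|x_0|^{-1}\big).
$$
At $x=x_0$ this is \eqref{tail}. The remainder is holomorphic in the disc $|x-x_0|<\delta|x_0|$, so each $x$-derivative at $x_0$ gains a factor $|x_0|^{-1}$. This proves item 1 of Theorem~\ref{thm1}.

Since $\theta^n=\sgn(xt)$ is real, we have
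$$
c_1=c_{n+1}=0,\qquad c_{n+2}=\sgn(xt)\,c_2 .
$$
The number $c_2$ is a sum of positive terms, and this sum is empty only when $n=2$ and $xt>0$. For $1\le k\le n+1$, formula \eqref{tail} therefore gives
$$
\psi_k=O(|x|^{-1/n}),\qquad\psi_{k,x}=O(|x|^{-1-1/n}),\qquad x\to\pm\infty .
$$
Integrating \eqref{rec}, we obtain \eqref{constants} and \eqref{constraints}. On the other hand,
$$
\psi_{n+2}=\frac{c_2E}{\pi nt}\Big|\frac xt\Big|^{1/n}+O(1)
$$
is unbounded at one end of the $x$-axis at least. So the integral with $k=n+1$ diverges, and item 2 is proved.

Finally, $c_1=0$ gives $v=O(|x|^{-1-1/n})$ and $v_x=O(|x|^{-2-1/n})$. Formula \eqref{vytail} follows from $v_y=\psi_{2,x}-v_x^2$ and the $x$-derivative of \eqref{tail}. This completes the proof of Theorem~\ref{thm1}. \qed

\section{The initial layer}\label{sec:layer}

Let $t=\varsigma\eps^{n-1}$ with $0<\eps\le1$, and let $|y|\le K$. For a function $f(\tau,\lambda)$ put $\Delta f=f(p^t,\lambda)-f(p^0,\lambda)$.

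\subsection{The leading order approximation}

Replace $\chi_{-I}$ by $\chi_L$ and $\psi$ by $p$ in \eqref{recon}. The resulting approximation to $v-v_0$ is
\begin{equation}\label{leading}
-\frac1\pi\int_\RR\Delta\chi_L\,d\lambda=\frac1{2\pi}\int_\RR\Big[h\Big(y-\frac x\lambda+t\lambda^{n-1}\Big)-h\Big(y-\frac x\lambda\Big)\Big]\frac{d\lambda}{\lambda^2}=\eps\,W_\varsigma(\eps x,y),
\end{equation}
where we substituted $\lambda=1/(\eps\kappa)$. We evaluate $W_\varsigma$ by the Fourier transform in $y$. The symbol of $H$ is $-i\sgn\eta$, and $\hat\cM_0$ is a Schwartz function. There are two cases.

\begin{enumerate}
\item Let $n\ge3$. The integrand in \eqref{W} is bounded by $C\min(1,|\kappa|^{1-n})$, so $W_\varsigma$ is bounded and continuous. At $\xi=0$ we use the formula
$$
\int_0^\infty\big(e^{ia\kappa^{1-n}}-1\big)\,d\kappa=-\Gamma(1-\beta)(-ia)^\beta,\qquad a\in\RR,
$$
with $a=\varsigma\eta$ for $\kappa>0$ and $a=(-1)^{n-1}\varsigma\eta$ for $\kappa<0$. Adding the two contributions and multiplying by $-i\sgn(\eta)/2\pi$, we obtain \eqref{symbol}. This symbol does not vanish for $\eta\ne0$, and $\hat\cM_0(0)=E>0$. Hence $W_\varsigma(0,\cdot)\not\equiv0$.

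\item Let $n=2$ and $\xi\ne0$. The integrand in \eqref{W} is bounded and is $O(|\kappa|^{-3})$ at infinity, so the integral converges. For $\varsigma=1$ and $\eta>0$ the symbol is the limit, as $R\to\infty$, of
$$
\frac1{2\pi i}\int_{-R}^Re^{-i\eta\xi\kappa}\big(e^{i\eta/\kappa}-1\big)\,d\kappa .
$$
These integrals are bounded by $C\eta$, because the sine integral is bounded. So the limit may be taken inside the Fourier integral. The integrand is bounded near $0$ in $\CC^-$, and we let the contour pass below $0$. For $\xi>0$ we close it in $\CC^-$ and get zero. For $\xi<0$ we close it in $\CC^+$ and get the residue at $0$. Computed on the circle $|\kappa|=|\xi|^{-1/2}$, this residue is
$$
\frac1{\pi\sqrt{|\xi|}}\int_0^\pi e^{2i\eta\sqrt{|\xi|}\cos\theta}\cos\theta\,d\theta=\frac{2i\eta}\pi\int_0^\pi e^{2i\eta\sqrt{|\xi|}\cos\theta}\sin^2\theta\,d\theta .
$$
The case $\eta<0$ follows by complex conjugation. This proves \eqref{W2}.
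\end{enumerate}

\subsection{Corrections to the leading order approximation}

Put $\phi(\tau,\lambda)=\chi_{-I}(\tau+\rho^0(\lambda),\lambda)-\chi_L(\tau,\lambda)$. By \eqref{recon} and \eqref{leading},
$$
-\pi\mathcal E=\int_\RR\big[\chi_{-I}(p^t+\rho^t,\lambda)-\chi_{-I}(p^t+\rho^0,\lambda)\big]\,d\lambda+\int_\RR\Delta\phi\,d\lambda .
$$
Since $|\partial_\tau\chi_-|\le C\la^{-3}$, the first integral is at most $C\|\rho^t-\rho^0\|_{L^2}$. With $g$ as in \eqref{stab}, we conclude that
\begin{equation}\label{error}
|\mathcal E|\le C\|g\|_{L^2}+C\int_\RR|\Delta\phi|\,d\lambda .
\end{equation}
The function $\rho^0$ is bounded uniformly in $x$, by Lemma~\ref{lem:apriori}. Hence \eqref{est} and \eqref{estL} give
\begin{equation}\label{phi}
|\phi|\le C|\lambda|^{-3}\quad(|\lambda|\ge1),\qquad|\partial_\tau\phi|\le\frac C{|\lambda|\la(|\lambda|+|\tau|)^2}\quad(\lambda\ne0).
\end{equation}
For $|\lambda|\le1$ the second bound holds for each of the two terms of $\phi$ separately.

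\begin{enumerate}
\item Let $n\ge3$. We have $|p^t-p^0|=\eps^{n-1}|\lambda|^n$. By \eqref{est},
$$
|g|\le C\min\big(\eps^{n-1}\la^{n-3},\ \la^{-2}\big).
$$
Splitting the integral at $|\lambda|=1/\eps$, we get $\|g\|_{L^2}^2\le C\eps^3$. Similarly, by \eqref{phi},
$$
\int_\RR|\Delta\phi|\,d\lambda\le C\eps^{n-1}\int_0^{1/\eps}\frac{\lambda^{n-3}}{\la}\,d\lambda+C\int_{1/\eps}^\infty\frac{d\lambda}{\lambda^3}\le C\eps^2\Big(1+\log\frac1\eps\Big).
$$
So \eqref{error} gives $|\mathcal E|\le C\eps^{3/2}$, uniformly in $x$. Since $W_\varsigma$ is continuous, \eqref{limit} follows.

\item Let $n=2$ and $1\le|x|\le K/\eps$. Let $\tau$ lie between $p^0$ and $p^t$. If $|\lambda|\le c|x|$ with $c=c(K)$ small, then
$$
|\tau-x|\le K|\lambda|+\eps\lambda^2\le(cK+c^2K)|x|\le|x|/2 .
$$
Hence $|\lambda|+|\tau|\ge c'(|\lambda|+|x|)$ for all real $\lambda$. The mean value theorem, \eqref{est} and \eqref{phi} now give
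$$
|g|\le\frac{C\eps}{|\lambda|+|x|},\qquad|\Delta\phi|\le\frac{C\eps}{(|\lambda|+|x|)^2}.
$$
By \eqref{error}, $|\mathcal E|\le C\eps|x|^{-1/2}$.
\end{enumerate}
This completes the proof of Theorem~\ref{thm2}. \qed

\begin{thebibliography}{99}

\bibitem{AV} M.J. Ablowitz, J. Villarroel, On the Kadomtsev--Petviashvili equation and associated constraints, \emph{Stud. Appl. Math.} \textbf{85} (1991), 195--213.

\bibitem{AW} M.J. Ablowitz, X.-P. Wang, Initial time layers and Kadomtsev--Petviashvili-type equations, \emph{Stud. Appl. Math.} \textbf{98} (1997), 121--137.

\bibitem{BPP} M. Boiti, F. Pempinelli, A. Pogrebkov, Solutions of the KPI equation with smooth initial data, \emph{Inverse Problems} \textbf{10} (1994), 505--519; Properties of solutions of the Kadomtsev--Petviashvili I equation, \emph{J. Math. Phys.} \textbf{35} (1994), 4683--4718.

\bibitem{Ch} E.M. Chirka, Regularity of the boundaries of analytic sets, \emph{Mat. Sb.} \textbf{117} (1982), 291--336.

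\bibitem{Duna} M. Dunajski, A class of Einstein--Weyl spaces associated to an integrable system of hydrodynamic type, \emph{J. Geom. Phys.} \textbf{51} (2004), 126--137.

\bibitem{FS} A.S. Fokas, L.-Y. Sung, The Cauchy problem for the Kadomtsev--Petviashvili-I equation without the zero mass constraint, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{125} (1999), 113--138.

\bibitem{Fo} F. Forstneri\v c, Polynomial hulls of sets fibered over the circle, \emph{Indiana Univ. Math. J.} \textbf{37} (1988), 869--889.

\bibitem{Ga} F.D. Gakhov, \emph{Boundary Value Problems}, Pergamon Press, Oxford, 1966.

\bibitem{GS1} P.G. Grinevich, P.M. Santini, Nonlocality and the inverse scattering transform for the Pavlov equation, arXiv:1507.08205.

\bibitem{GS2} P.G. Grinevich, P.M. Santini, An integral geometry lemma and its applications: the nonlocality of the Pavlov equation and a tomographic problem with opaque parabolic objects, arXiv:1511.04436.

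\bibitem{GSW} P.G. Grinevich, P.M. Santini, D. Wu, The Cauchy problem for the Pavlov equation, \emph{Nonlinearity} \textbf{28} (2015), 3709--3754; arXiv:1310.5834.

\bibitem{HT} A.G. Henriques, J.E. Tener, The Segal--Neretin semigroup of annuli, arXiv:2410.05929.

\bibitem{MS3} S.V. Manakov, P.M. Santini, A hierarchy of integrable PDEs in $2+1$ dimensions associated with one-parameter families of vector fields, \emph{Theor. Math. Phys.} \textbf{152} (2007), 1004--1011; arXiv:nlin/0611047.

\bibitem{MS5} S.V. Manakov, P.M. Santini, Integrable dispersionless PDEs arising as commutation condition of pairs of vector fields, arXiv:1312.2740.

\bibitem{MAS} L. Mart\'inez Alonso, A.B. Shabat, Energy-dependent potentials revisited: a universal hierarchy of hydrodynamic type, \emph{Phys. Lett. A} \textbf{300} (2002), 58--64.

\bibitem{MST} L. Molinet, J.-C. Saut, N. Tzvetkov, Remarks on the mass constraint for KP-type equations, \emph{SIAM J. Math. Anal.} \textbf{39} (2007), 627--641.

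\bibitem{Pavlov} M.V. Pavlov, Integrable hydrodynamic chains, \emph{J. Math. Phys.} \textbf{44} (2003), 4134--4156.

\bibitem{Sh} A.I. Shnirel'man, The degree of a quasi-ruled mapping and a nonlinear Hilbert problem, \emph{Mat. Sb.} \textbf{89} (1972), 366--389.

\bibitem{Wu} D. Wu, The Cauchy problem for the Pavlov equation with large data, \emph{J. Differential Equations} \textbf{263} (2017), 1874--1906; arXiv:1501.05780.

\end{thebibliography}
\end{document}
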